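\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Steady solutions to the Navier--Stokes--Fourier system\\ at low Mach number.\\
The case of large temperature variations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We prove that the steady zero Mach number equations of a viscous, heat-conducting ideal gas have a strong solution in every smooth, bounded, simply connected plane domain. The velocity vanishes at the wall, and the heat flux obeys a law such as Newton's law of cooling. The force, the ratio of the extreme temperatures and the Prandtl number are all arbitrary. For the same data we solve the full compressible system at all small Mach numbers and justify the limit. In three dimensions these results hold when the temperature ratio is below a threshold determined by the gas alone. The main difficulty is the work of the pressure, which is cubic in the velocity. In the plane we reduce it to a Jacobian term, and remove this term by an argument of Prandtl--Batchelor type.

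\bigskip

{\bf key words:} steady Navier--Stokes--Fourier system, zero Mach number system, non-Boussinesq convection, large data, strong solutions, Leray--Schauder degree.

\section{Introduction and the main result}

Let $\Omega\subset\R^N$, $N=2,3$, be a bounded smooth domain with connected boundary. A steady flow of an ideal gas in $\Omega$ at Mach number $\eps$ is governed by
\begin{gather}
\dv(\ro u)=0,\qquad p=\ro\theta, \label{C}\\
\ro u\cdot\nabla u+\eps^{-2}\nabla p=\dv\St+\ro f, \label{M}\\
c_v\ro u\cdot\nabla\theta+p\dv u=\dv(\kappa(\theta)\nabla\theta)+\eps^2\,\St:\nabla u. \label{E}
\end{gather}
Here $\ro$, $u$ and $\theta$ are the density, velocity and temperature, $f$ is a given force, $c_v>0$, and
$$
\St=\St(\theta,\nabla u)=\mu(\theta)\bigl(\nabla u+\nabla^Tu+\lambda\dv u\,\Id\bigr).
$$
The functions $\mu,\kappa\in C^\infty(0,\infty)$ are positive, and $\lambda\ge-2/N$ is a constant. We prescribe the total mass $M>0$ and the behaviour at the wall:
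\begin{equation}\label{B}
u=0\ \text{ and }\ \kappa(\theta)\partial_n\theta=g(x,\theta)\ \text{ on }\partial\Omega,\qquad \io\ro=M.
\end{equation}
We assume that $g$ is smooth on $\partial\Omega\times(0,\infty)$ and that, for some $0<\theta_-\le\theta_+$,
\begin{equation}\label{g}
g(\cdot,s)\ge0\ \text{ for }s<\theta_-,\qquad g(\cdot,s)\le0\ \text{ for }s>\theta_+,\qquad g(\cdot,s)\not\equiv0\ \text{ in both cases}.
\end{equation}
The basic example is Newton's law $g=h(x)(\theta_e(x)-\theta)$, with $h\ge0$, $h\not\equiv0$ and $\theta_-\le\theta_e\le\theta_+$. The radiation law $g=h(x)(\theta_e(x)^4-\theta^4)$ is also admitted, and parts of the wall may be insulated.

Write $p=P+\eps^2\pi$ with a constant $P$, and put $c_p=c_v+1$. Letting $\eps\to0$ formally gives the zero Mach number system
\begin{equation}\label{Z}
\begin{gathered}
\dv(\ro u)=0,\qquad \ro\theta=P,\\
\ro u\cdot\nabla u+\nabla\pi=\dv\St+\ro f,\qquad c_p\ro u\cdot\nabla\theta=\dv(\kappa(\theta)\nabla\theta),
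\end{gathered}
\end{equation}
again with \eqref{B}. This is the standard model of convection outside the Boussinesq regime, see \cite{LQ}.

Fix $q\in(3,6]$. A solution of either system is called \emph{strong} if $u,\theta\in W^{2,q}(\Omega)$, $\ro,\pi\in W^{1,q}(\Omega)$, and $\ro,\theta>0$ in $\overline\Omega$.

\begin{thm}\label{T2}
Let $N=2$, $M>0$, $f\in L^q(\Omega)$, and let $g$ satisfy \eqref{g}.
\begin{itemize}
\item[\rm(i)] Problem \eqref{Z}, \eqref{B} has a strong solution.
\item[\rm(ii)] There are $\eps_0,C>0$ such that for $0<\eps\le\eps_0$ problem \eqref{C}--\eqref{B} has a strong solution with $p_\eps=P_\eps+\eps^2\pi_\eps$ and
$$
\norm{u_\eps}_{2,q}+\norm{\theta_\eps}_{2,q}+\norm{\pi_\eps}_{1,q}+P_\eps\le C,\qquad \ro_\eps,\ \theta_\eps\ge1/C.
$$
\item[\rm(iii)] Every sequence $\eps\to0$ has a subsequence along which $(\ro_\eps,u_\eps,\theta_\eps,\pi_\eps)$ converges in $W^{1,q}\times C^1\times C^1\times C^0$ to a strong solution of \eqref{Z}, \eqref{B}.
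\end{itemize}
\end{thm}

Let $\mu_\pm$ and $\kappa_\pm$ be the maxima and minima of $\mu$ and $\kappa$ on $[\theta_-,\theta_+]$.

\begin{thm}\label{T3}
There is an absolute constant $c_0>0$ such that Theorem \ref{T2} remains true for $N=3$ whenever
\begin{equation}\label{cond}
\Bigl(\frac{\theta_+}{\theta_-}-1\Bigr)\frac{\kappa_+}{\mu_-}\Bigl((1+|\lambda|)\frac{\mu_+}{\kappa_-}+\frac1{c_p}\Bigr)\le c_0.
\end{equation}
\end{thm}

Condition \eqref{cond} does not involve the domain, the force, the mass, the coefficient $h$ or any derivative of $\theta_e$. For constant $\mu$ and $\kappa$ it asks that $\theta_+/\theta_--1\le c(\lambda)\min(1,\mathrm{Pr})$, where $\mathrm{Pr}=c_p\mu/\kappa$ is the Prandtl number. We do not know whether \eqref{cond} can be dropped. The proof uses the boundedness of the heat flux at the wall, so it does not cover the Dirichlet condition for $\theta$. No uniqueness is claimed.

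\smallskip

Strong steady solutions for small forces were constructed by Beir\~ao da Veiga \cite{BdV}. Choe and Jin \cite{CJ} allowed large forces in the barotropic case at small Mach number, and Dou, Jiang, Jiang and Yang \cite{DJJY} did so for heat-conducting gases with temperature variations of order $\eps$. Axmann, Mucha and Pokorn\'y \cite{AMP,AMP2} treated large forces when the total mass is large. In all these works the density is close to a constant. The steady limit to \eqref{Z} was justified by Huang, Wang and Wang \cite{HWW}, for $f=0$ and a prescribed wall temperature whose gradient is small in $H^4$. Weak solutions with large data and Newton's law are known at fixed Mach number under growth conditions on the constitutive functions \cite{MP,NP}.

For the evolutionary limit we refer to \cite{Al,GJJO}. The known global solutions of the evolutionary version of \eqref{Z} with large velocities require a small oscillation of the density or a relation between $\mu$ and $\kappa$, see \cite[Section 8.8]{Li} and \cite{BGZ}. We know of no published existence theorem for the steady system \eqref{Z} with large data.

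\smallskip

Let us explain where the difficulty lies. In \eqref{Z} the gas expands as it is heated, and $\dv u$ is a multiple of $\Delta\Theta$, where $\Theta$ is a primitive of $\kappa$ evaluated at $\theta$. The energy identity reads
$$
\io\St:\nabla u=\io\ro f\cdot u+\io\pi\dv u .
$$
The pressure is quadratic in $u$, so the last term is formally cubic and the usual estimate fails. We therefore test with a solenoidal field, obtained by subtracting from $u$ a multiple of $\nabla\Theta$ and a boundary corrector. The convective term then becomes quadratic in $\nabla u$. Its size is controlled by the oscillation of $\theta$, which gives Theorem \ref{T3}.

In the plane two more facts are available. The temperature has a modulus of continuity independent of the flow, and this makes all terms negligible except $\int G(\theta)\det\nabla u$, with an explicit function $G$. Moreover, a very fast flow makes the temperature locally constant wherever the gas moves, and this removes the Jacobian term as well.

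Several ingredients are borrowed. The solenoidal velocity, and the estimate of $\Delta\Theta$ through the Gagliardo--Nirenberg inequality, are used for the periodic evolutionary problem in \cite{BGZ}. The drift-independent modulus of continuity goes back to Lebesgue, see \cite{SSSZ,GSV}. The homogenization of a scalar inside closed streamlines is the idea of Prandtl and Batchelor \cite{Ba}. For $\eps>0$ we seek a fixed point in a Lipschitz-type norm while a $W^{2,q}$ bound keeps the transport coefficient small, as in \cite{AMP}.

\smallskip

We write $\norm{\cdot}_s$ and $\norm{\cdot}_{k,s}$ for the norms of $L^s(\Omega)$ and $W^{k,s}(\Omega)$. Further, $d(x)$ is the distance to $\partial\Omega$, $n$ is the outer normal and $\nabla_\tau$ is the tangential gradient. The letter $C_0$ always denotes an absolute constant, while $C$ may depend on the data.

\section{A priori estimates}

We first record four standard facts.

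\smallskip
(a) If $\psi\in W^{2,2}(\Omega)$ and either $\psi=0$ or $\partial_n\psi=0$ on $\partial\Omega$, then
\begin{equation}\label{Gr}
\norm{\nabla^2\psi}_2\le2\norm{\Delta\psi}_2+C\norm{\nabla\psi}_2 .
\end{equation}
Indeed, $\norm{\nabla^2\psi}_2^2\le\norm{\Delta\psi}_2^2+C\ib|\nabla\psi|^2$ by \cite[Theorem 3.1.1.1]{Gri}, and the boundary term is absorbed by the trace inequality $\ib|v|^2\le C\norm v_2\norm v_{1,2}$.

(b) If $H$ is harmonic in $\Omega$, the interior estimates on the balls $B(x,d(x)/2)$ and Fubini's theorem give
\begin{equation}\label{harm}
|\nabla^jH|\le C_0\norm H_\infty d^{-j}\quad(j=1,2,3),\qquad \norm{d\,\nabla H}_s\le C_0\norm H_s\quad(2\le s\le6).
\end{equation}

(c) Put $L=-\Delta-(1+\lambda)\nabla\dv$ and let $1<s<\infty$. For $F\in L^s$ and $h\in W^{1,s}$ with $\io h=0$, the problem $Lu+\nabla\sigma=F$, $\dv u=h$, $u|_{\partial\Omega}=0$, $\io\sigma=0$ has a unique solution, and
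\begin{equation}\label{Stokes}
\norm u_{2,s}+\norm\sigma_{1,s}\le C(\norm F_s+\norm h_{1,s}).
\end{equation}
This is Cattabriga's theorem \cite[Section IV.6]{Ga}, applied with the pressure $\sigma-(1+\lambda)h$.

(d) Let $\delta\in(0,1)$. Every $a\in W^{1/2,2}(\partial\Omega)$ with $\ib a\cdot n=0$ has a solenoidal extension $B$ such that, for all $v\in W^{1,2}_0(\Omega)$,
\begin{equation}\label{Hopf}
\norm B_{1,2}\le C_\delta\norm a_{W^{1/2,2}},\qquad \bigl\||v||B|\bigr\|_2\le C\delta^{1/6}\norm a_{W^{1/2,2}}\norm{\nabla v}_2 .
\end{equation}
This is Hopf's extension \cite[Section IX.4]{Ga}. Since $\partial\Omega$ is connected, $a$ is the trace of $\curl A$ with $\norm A_{2,2}\le C\norm a_{W^{1/2,2}}$. Take $B=\curl(\chi_\delta A)$, where $\chi_\delta=1$ near $\partial\Omega$, $\chi_\delta=0$ for $d\ge\delta$ and $|\nabla\chi_\delta|\le\delta/d$. Then $|B|\le C\delta\norm A_\infty/d+C|\nabla A|1_{\{d<\delta\}}$, and the Hardy and H\"older inequalities give \eqref{Hopf}.

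\smallskip

For the degree argument we need bounds along the family of data
$$
f_t=tf,\qquad g_t(x,s)=t\,g(x,s)+(1-t)(\theta_--s),\qquad 0\le t\le1 .
$$
Each $g_t$ satisfies \eqref{g}. We normalize the pressure by $\io\pi/\mu(\theta)=0$ and put $P_\pm=M\theta_\pm/|\Omega|$.

\begin{prop}\label{P1}
Under the assumptions of Theorem \ref{T2} or Theorem \ref{T3}, every strong solution of \eqref{Z}, \eqref{B} with data $(f_t,g_t)$ satisfies
$$
\theta_-\le\theta\le\theta_+,\qquad P_-\le P\le P_+,\qquad \norm u_{2,q}+\norm\theta_{2,q}+\norm\pi_{1,q}\le C,
$$
with $C$ independent of $t$ and of the solution.
\end{prop}

The proof occupies the rest of this section. Set
$$
K(s)=\int_1^s\kappa,\qquad \Theta=K(\theta),\qquad U=c_pPu,\qquad m=U/\theta .
$$
In these variables \eqref{Z} becomes
\begin{gather}
\dv m=0,\qquad \dv U=m\cdot\nabla\theta=\Delta\Theta, \label{heat}\\
c_p^{-1}m\cdot\nabla U+\nabla(c_pP\pi)=\dv\St(\theta,\nabla U)+F,\qquad F=c_pP^2f_t/\theta, \label{mom}
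\end{gather}
with $U=0$ and $\partial_n\Theta=g_t(x,\theta)$ on $\partial\Omega$.

\begin{lem}\label{L1}
We have $\theta_-\le\theta\le\theta_+$, $P_-\le P\le P_+$ and $\norm\theta_{1,2}\le C$. If $N=2$, then for all $x_0\in\overline\Omega$ and $0<s<s_0(\Omega)$
\begin{equation}\label{mod}
\osc_{\Omega\cap B_s(x_0)}\theta\le C|\log s|^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
If the heat equation is tested with a function of $\theta$, the drift term drops out, because $m$ is solenoidal and vanishes on $\partial\Omega$. The test function $(\theta-\theta_+)_+$ gives $\nabla(\theta-\theta_+)_+=0$. So either $\theta\le\theta_+$, or $\theta$ is a constant greater than $\theta_+$ with $g_t(\cdot,\theta)\equiv0$. The second case is excluded by \eqref{g}. The lower bound is proved in the same way, and $P=M/\io\theta^{-1}$ lies in $[P_-,P_+]$. In particular $|g_t(x,\theta)|\le C$, and the test function $\theta$ gives $\norm\theta_{1,2}\le C$.

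Let $N=2$. Extend $\theta$ to a continuous function on $\R^2$ with a bounded $W^{1,2}$ norm. On the circles centred at $x_0$ we have $(\osc_{\partial B_r}\theta)^2\le2\pi r\int_{\partial B_r}|\nabla\theta|^2$. Integrating against $dr/r$, we find $r\in(s,\sqrt s)$ with
$$
\osc_{\partial B_r}\theta\le C|\log s|^{-1/2}.
$$
For $l\ge l_0=\max_{\partial B_r}\theta$, the function $w_l=(\theta-l)_+1_{B_r}$ belongs to $W^{1,2}(\Omega)$. If $s_0$ is small, it vanishes on at least half of $\Omega$. Let $a(l)$ be the length of $\{x\in\partial\Omega:w_l>0\}$. Testing with $w_l$, and using the Poincar\'e and trace inequalities, we get
$$
\norm{w_l}_{L^4(\partial\Omega)}^2\le C\norm{\nabla w_l}_2^2\le C\ib w_l\le C\norm{w_l}_{L^4(\partial\Omega)}a(l)^{3/4}.
$$
Hence $a(l')\le C(l'-l)^{-4}a(l)^3$ for $l'>l\ge l_0$. Since $a(l_0)\le Cr$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} gives $a(l)=0$ for $l=l_0+Cr^{1/2}$. The last display then shows that $w_l=0$. Thus $\theta\le\max_{\partial B_r}\theta+Cs^{1/4}$ in $\Omega\cap B_r$. The analogous lower bound completes the proof.
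\end{proof}

By Lemma \ref{L1}, $F$ is bounded in $L^q$, and $\partial_n\Theta$ is bounded in $L^\infty(\partial\Omega)\cap W^{1/2,2}(\partial\Omega)$. Also $\ib\partial_n\Theta=\io\dv U=0$.

The main task is to bound
$$
J=\norm{\nabla U}_2 .
$$
Suppose that there is a sequence of solutions, with parameters $t_k$, for which $J_k\to\infty$. We omit the index $k$ where possible. The symbols $o(\cdot)$, $O(\cdot)$ and $\limsup$ refer to $k\to\infty$.

Let $\Theta^\sharp\in C^\infty(\overline\Omega)$ and $\omega\ge0$ be independent of $k$ and such that, for large $k$,
\begin{equation}\label{omega}
\psi=\Theta-\Theta^\sharp\quad\text{satisfies}\quad\norm\psi_\infty\le\omega .
\end{equation}
They will be chosen later, and the constants $C$ may depend on them. Put $Z=\norm{\nabla^2\Theta}_2$. Subtracting from $\Theta$ a $W^{2,2}$ lifting of its Neumann data and using \eqref{Gr}, we obtain
\begin{equation}\label{ZJ}
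Z\le2\norm{\Delta\Theta}_2+C,\qquad \norm{\Delta\Theta}_2=\norm{\dv U}_2\le J .
\end{equation}

\begin{lem}\label{L2}
Under \eqref{omega},
$$
\limsup\frac ZJ\le\frac{48\,\omega}{\kappa_-\theta_-},\qquad
\limsup\frac1{J^2}\io\kappa(\theta)(\Delta\Theta)^2\le\frac{24\,\omega}{\theta_-}.
$$
\end{lem}

\begin{proof}
Integration by parts gives
$$
\io|\nabla\psi|^4=-\io\psi\dv(|\nabla\psi|^2\nabla\psi)+\ib\psi|\nabla\psi|^2\partial_n\psi
\le4\omega\norm{\nabla\psi}_4^2\norm{\nabla^2\psi}_2+C(1+Z).
$$
Here we used the bound on $\partial_n\psi$, the trace inequality and $\norm{\nabla\psi}_2\le C$. Hence $\norm{\nabla\psi}_4^2\le4\omega Z+o(J)$ by \eqref{ZJ}, and so $\norm{\nabla\Theta}_4^2\le8\omega Z+o(J)$.

By \eqref{heat}, $\kappa\theta\Delta\Theta=U\cdot\nabla\Theta$. We multiply this by $\Delta\Theta$. No boundary terms appear, since $U=0$ on $\partial\Omega$, and
\begin{equation}\label{DT}
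\io\kappa\theta(\Delta\Theta)^2=-\io\nabla U:(\nabla\Theta\otimes\nabla\Theta)+\frac12\io\dv U\,|\nabla\Theta|^2\le12\,\omega JZ+o(J^2).
\end{equation}
Let $\zeta=\limsup Z/J$. By \eqref{ZJ} we have $\zeta\le2$ and $Z^2\le4\norm{\Delta\Theta}_2^2+o(J^2)$. Then \eqref{DT} gives $\kappa_-\theta_-\zeta^2\le48\,\omega\zeta$, which is the first claim. The second follows from \eqref{DT} and $\zeta\le2$.
\end{proof}

The field $U-\nabla\Theta$ is solenoidal, but it does not vanish on the wall. The next lemma corrects this.

\begin{lem}\label{L3}
Assume \eqref{omega} and let $\delta\in(0,1)$. There is $w\in W^{1,2}_0(\Omega)$ with $\dv w=\dv U$ and
$$
\norm{\nabla w}_2\le C_0Z+C_\delta,\qquad
\Bigl|\io(m\cdot\nabla U)\cdot(w-\nabla\Theta)\Bigr|\le\Bigl(\frac{C_0\,\omega}{\theta_-}+C\delta^{1/6}\Bigr)J^2,
$$
where $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
Choose $\eta=\eta(\Omega)>0$ so small that, on the collar $\{d\le\eta\}$, the function $d$ is smooth, $\eta|\nabla^2d|+\eta^2|\nabla^3d|\le1$, and the Jacobian of the normal coordinates varies by a factor at most $2$ along each normal. The one-dimensional Hardy inequality then gives
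\begin{equation}\label{Hardy}
\int_{\{d<\eta\}}\frac{|U|^2}{d^2}\le8J^2 .
\end{equation}
Fix a smooth function $\chi$ on $[0,\infty)$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put $E=d\,\chi(d/\eta)\nabla d$. Then $|E|\le C_0d$, $|\nabla E|\le C_0$ and $|\nabla^2E|\le C_0/\eta$. On $\partial\Omega$ we have $\nabla E=n\otimes n$.

Let $H$ be the harmonic function equal to $\psi$ on $\partial\Omega$. Then $\norm H_\infty\le\omega$ and $\norm{\nabla H}_2\le\norm{\nabla\psi}_2\le C$. Applying \eqref{Gr} to $\psi-H$ and \eqref{harm} to $\nabla^2H$, we get
$$
\norm{\nabla^2H}_2+\norm{d\,\nabla^3H}_2\le C_0Z+C .
$$
Define $b_i=\sum_j\partial_j(E_j\partial_iH-E_i\partial_jH)$, that is,
$$
b=(\dv E)\nabla H-(\nabla H\cdot\nabla)E+(E\cdot\nabla)\nabla H .
$$
This field is solenoidal, being the divergence of a skew-symmetric tensor. It vanishes outside the collar, and
$$
|\nabla b|\le C_0\bigl(\eta^{-1}|\nabla H|+|\nabla^2H|+d|\nabla^3H|\bigr).
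$$
Therefore
\begin{equation}\label{b}
\norm{\nabla b}_2\le C_0Z+C,\qquad |\nabla b|\le C_0\,\omega\,d^{-2}.
\end{equation}
The term $(E\cdot\nabla)\nabla H$ lies in $W^{1,2}$, and it lies in $L^2$ after division by $d$. So it has zero trace, and $b=\nabla H-(\partial_nH)n=\nabla_\tau\psi$ on $\partial\Omega$.

The trace of $\nabla\Theta-b$ is thus $a=\nabla_\tau\Theta^\sharp+g_t(x,\theta)n$. It has zero flux and is bounded in $W^{1/2,2}(\partial\Omega)$ uniformly in $k$. Let $B$ be its extension from (d), and put $w=\nabla\Theta-b-B$. Then $w\in W^{1,2}_0(\Omega)$, $\dv w=\Delta\Theta=\dv U$, and the bound on $\nabla w$ holds. Since $\dv m=0$, estimates \eqref{Hardy} and \eqref{b} give
$$
\Bigl|\io(m\cdot\nabla U)\cdot b\Bigr|=\Bigl|\io\theta^{-1}(U\otimes U):\nabla b\Bigr|\le\frac{C_0\,\omega}{\theta_-}J^2 .
$$
Finally, $|\io(m\cdot\nabla U)\cdot B|\le C\delta^{1/6}J^2$ by \eqref{Hopf}.
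\end{proof}

It remains to treat the convective term tested with $\nabla\Theta$. Put
$$
G(s)=\int_{\theta_-}^s\frac{\kappa(r)}r\,dr,\qquad Q(\nabla U)=(\dv U)^2-\nabla U:\nabla^TU .
$$
Then $\theta^{-1}\nabla\Theta=\nabla G(\theta)$, and $U\cdot\nabla G(\theta)=\kappa\Delta\Theta$ by \eqref{heat}. Two integrations by parts yield
\begin{equation}\label{null}
\begin{split}
\io(m\cdot\nabla U)\cdot\nabla\Theta&=-\io G(\theta)\bigl(\nabla U:\nabla^TU+U\cdot\nabla\dv U\bigr)\\
&=\io G(\theta)\,Q(\nabla U)+\io\kappa(\theta)(\Delta\Theta)^2 .
\end{split}
\end{equation}

Now we test \eqref{mom} with $U-w$. The pressure disappears and $\io(m\cdot\nabla U)\cdot U=0$, so
$$
\io\St:\nabla U=\io\St:\nabla w+\frac1{c_p}\io(m\cdot\nabla U)\cdot w+\io F\cdot(U-w),
$$
where $\St=\St(\theta,\nabla U)$. Since $\lambda\ge-2/N$, we have $\St:\nabla U\ge0$ pointwise. The left-hand side is therefore at least $\mu_-(J^2+(1+\lambda)\norm{\dv U}_2^2)\ge\mu_-J^2$. Moreover $|\St|\le3(1+|\lambda|)\mu_+|\nabla U|$, and the force term is $O(J)$.

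We divide by $J^2$, use \eqref{null} and Lemmas \ref{L2} and \ref{L3}, and let first $k\to\infty$ and then $\delta\to0$. The result is
\begin{equation}\label{key}
\mu_-\le\frac{C_0\,\omega}{\theta_-}\Bigl((1+|\lambda|)\frac{\mu_+}{\kappa_-}+\frac1{c_p}\Bigr)
+\frac1{c_p}\limsup\frac1{J^2}\Bigl|\io G(\theta)\,Q(\nabla U)\Bigr| .
\end{equation}

\smallskip

{\it The case $N=3$.} Take $\Theta^\sharp=K(\theta_-)$ and $\omega=\kappa_+(\theta_+-\theta_-)$. Then \eqref{omega} holds, $0\le G(\theta)\le\omega/\theta_-$, and $|Q(\nabla U)|\le4|\nabla U|^2$. Hence \eqref{key} contradicts \eqref{cond}, provided the absolute constant $c_0$ is small enough.

\smallskip

{\it The case $N=2$.} By Lemma \ref{L1} and the Arzel\`a--Ascoli theorem, we may assume that
$$
\theta_k\to\theta_\infty\ \text{ uniformly and weakly in }W^{1,2},\qquad V_k=U_k/J_k\rightharpoonup V\ \text{ in }W^{1,2}_0 .
$$
Approximating $K(\theta_\infty)$ uniformly by smooth functions $\Theta^\sharp$, we obtain \eqref{omega} with \emph{any} $\omega>0$. In particular, Lemma \ref{L2} gives
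\begin{equation}\label{small}
\norm{\Delta\Theta_k}_2=o(J_k).
\end{equation}
In the plane $Q(\nabla U)=2\det\nabla U$. So the next lemma reduces \eqref{key} to $\mu_-\le0$, which is a contradiction.

\begin{lem}\label{L4}
We have $|V||\nabla\theta_\infty|=0$ almost everywhere, and $\io G(\theta_k)\det\nabla V_k\to0$.
\end{lem}

\begin{proof}
Since $\Omega$ is simply connected, $m_k/J_k=\nabla^\perp\Psi_k$ with $\Psi_k\in C^2(\overline\Omega)$ and $\Psi_k=0$ on $\partial\Omega$. The functions $\Psi_k$ are bounded in $W^{1,4}$. They converge uniformly to the function $\Psi\in W^{1,4}_0$ with $\nabla^\perp\Psi=V/\theta_\infty$. In particular, $V=0$ almost everywhere on $\{\Psi=0\}$.

Suppose that $\Psi(x_0)>0$. Choose $l>0$ and a disc $D\subset\Omega$ centred at $x_0$ such that $\Psi_k>2l$ in $D$ for large $k$. Let $\partial_s$ denote the derivative along the level curves of $\Psi_k$. By the coarea formula, \eqref{heat} and \eqref{small},
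$$
\int_l^{2l}\Bigl(\int_{\{\Psi_k=y\}}|\partial_s\theta_k|\,ds\Bigr)dy\le\io|\nabla^\perp\Psi_k\cdot\nabla\theta_k|=\frac{\norm{\Delta\Theta_k}_1}{J_k}\to0 .
$$
By Sard's theorem, which applies to $C^2$ functions of two variables, there are regular values $y_k\in(l,2l)$ of $\Psi_k$ for which the inner integral tends to zero.

The set $\{\Psi_k=y_k\}$ is a finite union of disjoint Jordan curves in $\Omega$. Let $\gamma_k$ be the outer boundary of the component of $\{\Psi_k>y_k\}$ that contains $D$. It is one of these curves, and its interior contains $D$. This interior lies in $\Omega$, because $\Omega$ is simply connected. The maximum principle for \eqref{heat} inside $\gamma_k$ gives
$$
\osc_D\theta_k\le\osc_{\gamma_k}\theta_k\le\int_{\gamma_k}|\partial_s\theta_k|\,ds\to0 .
$$
Thus $\theta_\infty$ is constant in $D$. The case $\Psi(x_0)<0$ is symmetric. Hence $\nabla\theta_\infty=0$ on the open set $\{\Psi\ne0\}$, which proves the first assertion.

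For $v=(v^1,v^2)\in W^{1,2}_0$ and $\phi\in C^\infty(\overline\Omega)$ we have
\begin{equation}\label{jac}
\io\phi\det\nabla v=-\io v^1\bigl(\partial_1\phi\,\partial_2v^2-\partial_2\phi\,\partial_1v^2\bigr).
\end{equation}
As $V_k\to V$ strongly in $L^2$, it follows that $\io\phi\det\nabla V_k\to\io\phi\det\nabla V$. The Jacobians are bounded in $L^1$ and $G(\theta_k)\to G(\theta_\infty)$ uniformly. Therefore
$$
\io G(\theta_k)\det\nabla V_k\to\io G(\theta_\infty)\det\nabla V .
$$
If $v^1$ is bounded, \eqref{jac} extends by approximation to $\phi\in W^{1,2}(\Omega)\cap C(\overline\Omega)$. Take $\phi=G(\theta_\infty)$, $v^2=V^2$ and $v^1=\max(-j,\min(j,V^1))$. The right-hand side of \eqref{jac} vanishes by the first assertion. Letting $j\to\infty$, we get $\io G(\theta_\infty)\det\nabla V=0$ by dominated convergence.
\end{proof}

We have shown that $J\le C$ in both cases. By \eqref{ZJ}, $\norm u_{1,2}+\norm\theta_{2,2}\le C$.

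The higher norms follow by a bootstrap. First, $\Delta\Theta=m\cdot\nabla\theta$ is bounded in $L^3$, and the Neumann data are bounded in $W^{5/6,6}(\partial\Omega)$. So $\Theta$ is bounded in $W^{2,3}\subset W^{1,12}$. Then $\Delta\Theta$ is bounded in $L^4$, so $\nabla\Theta$ is bounded in $L^\infty$. Thus $\Delta\Theta$ is bounded in $L^6$, and $\norm\theta_{2,q}\le C$.

Next, $\nabla\pi$ is bounded in $W^{-1,2}$. Together with the normalization of $\pi$, this bounds $\sigma=\pi/\mu$ in $L^2$, where $\mu=\mu(\theta)$. Dividing the momentum equation by $\mu$, we obtain
\begin{equation}\label{N2}
Lu+\nabla\sigma=\mathcal F:=\frac1\mu\Bigl[\frac P\theta(f_t-u\cdot\nabla u)+\Bigl(\frac{\St}\mu-\sigma\Id\Bigr)\nabla\mu\Bigr],\qquad \dv u=u\cdot\nabla\log\theta .
\end{equation}
We apply \eqref{Stokes} three times. With $s=3/2$ it bounds $\nabla u$ and $\sigma$ in $L^3$. With $s=2$ it then bounds $u$ in $L^\infty$, and $\nabla u$ and $\sigma$ in $L^6$. With $s=q$ it completes the proof of Proposition \ref{P1}. \qed

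\section{Construction of solutions}

We work in the spaces
\begin{align*}
X&=\Bigl\{z=(u,\Theta,\sigma,P)\in C^1(\overline\Omega;\R^N)\times C^1(\overline\Omega)\times C(\overline\Omega)\times\R:\ u|_{\partial\Omega}=0,\ \io\sigma=0\Bigr\},\\
Y&=X\cap\bigl(W^{2,q}\times W^{2,q}\times W^{1,q}\times\R\bigr).
\end{align*}
The embedding $Y\subset X$ is compact. Let $I=[K(\theta_-/2),K(2\theta_+)]$, and let $T:\R\to(0,\infty)$ be a smooth function equal to $K^{-1}$ on $I$. For $z\in X$ we write $\theta=T(\Theta)$, $\mu=\mu(\theta)$ and $\St=\St(\theta,\nabla u)$. Define the bounded open set
$$
\mathcal O=\bigl\{z\in X:\ \norm z_X<R_*,\ \ \Theta(\overline\Omega)\subset\operatorname{int}I,\ \ P>P_-/2\bigr\}.
$$
By Proposition \ref{P1}, we can fix $R_*$ so that $\mathcal O$ contains every strong solution of the limit problem with data $(f_t,g_t)$, $0\le t\le1$, where $\sigma=\pi/\mu$.

The plan is to write both systems as fixed point problems $z=\Phi_\eps(z)$ in $\overline{\mathcal O}$. We show that the degree is nonzero for $\eps=0$ and does not change for small $\eps$. This requires no nondegeneracy of the limit solutions.

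We substitute $p=P+\eps^2\mu\sigma$ and $\ro=p/\theta$ in \eqref{C}--\eqref{B}. Let $\mathcal F(z)$ be as in \eqref{N2}, and put
\begin{gather*}
\mathcal H=c_v\frac P\theta\,u\cdot\nabla\theta+P\dv u,\qquad W=\frac{\mu u}P,\qquad
R_1=\mu\sigma\Bigl(c_v\frac{u\cdot\nabla\theta}\theta+\dv u\Bigr)-\St:\nabla u,\\
R_2=\frac\sigma\theta(f_t-u\cdot\nabla u),\qquad R_3=\sigma W\cdot\nabla\log\theta,\qquad R_4=\io\frac{\mu\sigma}\theta .
\end{gather*}
Let $\Pi$ be the operator that subtracts the mean value. Consider the system
\begin{gather}
\Delta\Theta=\mathcal H+\eps^2R_1,\qquad \partial_n\Theta|_{\partial\Omega}=g_t(x,\theta), \label{S1}\\
Lu+\nabla\sigma=\mathcal F+\eps^2R_2,\qquad \dv u+\eps^2\dv(\sigma W)=\Pi\bigl(u\cdot\nabla\log\theta+\eps^2R_3\bigr), \label{S2}\\
P\io\theta^{-1}=M-\eps^2R_4 . \label{S3}
\end{gather}
For $z\in Y\cap\overline{\mathcal O}$, equation \eqref{S1}, the first equation in \eqref{S2} and equation \eqref{S3} are the energy equation, the momentum equation and the mass constraint. The second equation in \eqref{S2} says that $\theta\dv(\ro u)$ is constant, because
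$$
\theta\dv(\ro u)=P\bigl[\dv u+\eps^2\dv(\sigma W)-u\cdot\nabla\log\theta-\eps^2R_3\bigr].
$$
Dividing by $\theta$ and integrating, we see that the constant is zero. So a solution $z\in Y\cap\overline{\mathcal O}$ of \eqref{S1}--\eqref{S3} solves \eqref{C}--\eqref{B} if $\eps>0$, and \eqref{Z}, \eqref{B} if $\eps=0$, with data $(f_t,g_t)$.

The term $\dv(\sigma W)$ loses a derivative, so it must be kept in the linear part. The resulting linear problem is of the type studied in \cite{BdV}. We include a short proof, which separates the harmonic part of the effective viscous flux, as in \cite{NoPa}.

\begin{prop}\label{P2}
There are $\gamma,C>0$, depending only on $\Omega$, $q$ and $\lambda$, with the following property. Let $v\in W^{2,q}$ vanish on $\partial\Omega$ and satisfy $\norm v_{2,q}\le\gamma$. Let $F\in L^q$ and $h\in W^{1,q}$ with $\io h=0$. Then the problem
$$
Lu+\nabla\sigma=F,\qquad \dv u+\dv(\sigma v)=h,\qquad u|_{\partial\Omega}=0,\qquad\io\sigma=0
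$$
has a unique solution in $W^{2,q}\times W^{1,q}$, and $\norm u_{2,q}+\norm\sigma_{1,q}\le C(\norm F_q+\norm h_{1,q})$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the space of functions in $W^{1,q}$ with zero mean, and put $\nu=2+\lambda>0$. With the Dirichlet condition, the strongly elliptic operator $L$ has a bounded inverse $L^{-1}:L^q\to W^{2,q}$. By (c), the operator $A\sigma=-\dv L^{-1}\nabla\sigma$ is an isomorphism of $\mathcal W$. Since $\dv L=-\nu\Delta\dv$, the function $\Gamma\sigma=\nu A\sigma-\sigma$ is harmonic.

Put $\mathcal B\sigma=\nu\dv(\sigma v)$. Eliminating $u=L^{-1}(F-\nabla\sigma)$, we arrive at the equivalent equation
\begin{equation}\label{red}
(1+\mathcal B)\sigma+\Gamma\sigma=\tilde h:=\nu(h-\dv L^{-1}F)\in\mathcal W .
\end{equation}
We use the following result on the steady transport equation \cite[Theorem 5.1]{No}: if $\norm v_{2,q}$ is small, then for each $\phi\in W^{1,q}$ the equation $\sigma+\mathcal B\sigma=\phi$ has a unique solution $\sigma=\mathcal R\phi\in W^{1,q}$, and $\norm{\mathcal R\phi}_{1,q}\le C\norm\phi_{1,q}$. Integrating the equation shows that $\mathcal R$ preserves $\mathcal W$.

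On harmonic functions $\mathcal B$ loses no derivative. Indeed, let $H\in W^{1,q}$ be harmonic. We have $|v|\le d\norm{\nabla v}_\infty$, and $\norm{d\,\nabla^2H}_q\le C\norm{\nabla H}_q$ by \eqref{harm}. Therefore
$$
\norm{\mathcal BH}_{1,q}\le C\norm v_{2,q}\norm H_{1,q},\qquad \mathcal RH=H-\mathcal R\mathcal BH .
$$
Applying $\mathcal R$ to \eqref{red}, we obtain the equivalent equation $(\nu A-\mathcal R\mathcal B\Gamma)\sigma=\mathcal R\tilde h$. The norm of $\mathcal R\mathcal B\Gamma$ on $\mathcal W$ is at most $C\gamma$. For small $\gamma$, the Neumann series gives existence, uniqueness and the estimate.
\end{proof}

We now define the fixed point map. For $R>R_*$, the set
$$
\mathcal C_R=\{z\in Y:\ \norm z_Y\le R,\ P\ge P_-/2\}
$$
is convex and compact in $X$, and it is nonempty for large $R$. By Dugundji's theorem \cite{De} there is a continuous retraction $r:X\to\mathcal C_R$. On $\mathcal C_R$, the quantities $R_1$ and $R_2$ are bounded in $L^q$, $R_3$ is bounded in $W^{1,q}$, and $W$ is bounded in $W^{2,q}$.

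Given $z\in\overline{\mathcal O}$, put $\bar z=r(z)$. We define $\Phi^t_\eps(z)=(\hat u,\hat\Theta,\hat\sigma,\hat P)$ by solving, in this order,
\begin{gather*}
-\Delta\hat\Theta+\hat\Theta=\Theta-\mathcal H(z)-\eps^2R_1(\bar z),\qquad \partial_n\hat\Theta|_{\partial\Omega}=g_t(x,\theta),\\
L\hat u+\nabla\hat\sigma=\mathcal F(z)+\eps^2R_2(\bar z),\qquad
\dv\hat u+\eps^2\dv\bigl(\hat\sigma W(\bar z)\bigr)=\Pi\bigl(u\cdot\nabla\log T(\hat\Theta)+\eps^2R_3(\bar z)\bigr),\\
\hat P\io\theta^{-1}=M-\eps^2R_4(\bar z),
\end{gather*}
with $\hat u|_{\partial\Omega}=0$ and $\io\hat\sigma=0$. The first problem gives $\hat\Theta\in W^{2,q}$. Hence $u\cdot\nabla\log T(\hat\Theta)\in W^{1,q}$, although $u$ is only of class $C^1$.

Choose $\eps_1=\eps_1(R)$ so that, for $\eps\le\eps_1$, we have $\eps^2\norm{W(\bar z)}_{2,q}\le\gamma$ and all the terms $\eps^2R_j(\bar z)$ have norm at most $1$. Proposition \ref{P2} then applies, and
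$$
\norm{\Phi^t_\eps(z)}_Y\le R_0\qquad\text{for }z\in\overline{\mathcal O},\quad 0\le\eps\le\eps_1,\quad 0\le t\le1,
$$
where $R_0$ does not depend on $R$. We fix $R\ge R_0$. Every fixed point of $\Phi^t_\eps$ in $\overline{\mathcal O}$ then lies in $\mathcal C_R$. So it satisfies $r(z)=z$ and solves \eqref{S1}--\eqref{S3}.

The map $(\eps,t,z)\mapsto\Phi^t_\eps(z)$ has precompact range in $X$, and it is continuous. To see the latter, take a convergent sequence of arguments. The quantities $\mathcal H$, $\mathcal F$, $R_1$, $R_2$, $R_3$ converge in $L^q$, $R_4$ converges, and $W$ and $g_t(x,\theta)$ converge in $C^1$. The images are bounded in $Y$, and each of their limit points in $X$ solves the limiting linear problems. These have only one solution in $Y$.

\subsubsection*{The zero Mach number system}

The fixed points of $\Phi^t_0$ in $\overline{\mathcal O}$ are strong solutions of the limit problem with data $(f_t,g_t)$. By the choice of $\mathcal O$, none of them lies on $\partial\mathcal O$. Hence the Leray--Schauder degree $\deg(\mathrm{Id}-\Phi^t_0,\mathcal O,0)$ does not depend on $t$.

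Let $t=0$. The function $g_0=\theta_--\theta$ satisfies \eqref{g} with $\theta_+$ replaced by $\theta_-$, so Lemma \ref{L1} gives $\theta\equiv\theta_-$. Then $\dv u=0$, and the energy identity with zero force gives $u=0$. The only fixed point is therefore $z_*=(0,K(\theta_-),0,P_-)$.

The map $\Phi^0_0$ is Fr\'echet differentiable at $z_*$. Both $\norm{\mathcal F(z)}_q$ and $\norm{u\cdot\nabla\log T(\hat\Theta)}_{1,q}$ are $O(\norm{z-z_*}_X^2)$, so the derivatives of $\hat u$ and $\hat\sigma$ vanish. If $z'=(u',\Theta',\sigma',P')$ is a fixed vector of the derivative, then $u'=0$, $\sigma'=0$ and
$$
\Delta\Theta'=0\ \text{ in }\Omega,\qquad \partial_n\Theta'=-\Theta'/\kappa(\theta_-)\ \text{ on }\partial\Omega .
$$
Thus $\Theta'=0$, and then $P'=0$ because $\hat P$ depends only on $\Theta$. So $1$ is not an eigenvalue of the derivative, and the Leray--Schauder index formula \cite{De} gives
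\begin{equation}\label{deg}
\deg(\mathrm{Id}-\Phi^1_0,\mathcal O,0)=\deg(\mathrm{Id}-\Phi^0_0,\mathcal O,0)=\pm1 .
\end{equation}
This proves assertion (i) of both theorems.

\subsubsection*{Small positive Mach numbers}

Suppose that $z_j=\Phi^1_{\eps_j}(z_j)\in\overline{\mathcal O}$ and $\eps_j\to0$. By compactness and continuity, a subsequence converges in $X$ to a fixed point of $\Phi^1_0$. This fixed point lies in the open set $\mathcal O$. Consequently there is $\eps_0\in(0,\eps_1]$ such that $\Phi^1_\eps$ has no fixed point on $\partial\mathcal O$ for $0\le\eps\le\eps_0$.

By \eqref{deg} and the homotopy invariance of the degree, $\Phi^1_\eps$ has a fixed point $z_\eps\in\mathcal O$ for each such $\eps$. It satisfies $\norm{z_\eps}_Y\le R_0$, $\theta_-/2\le\theta_\eps\le2\theta_+$ and $P_\eps\ge P_-/2$. Put
$$
\pi_\eps=\mu(\theta_\eps)\sigma_\eps,\qquad \ro_\eps=(P_\eps+\eps^2\pi_\eps)/\theta_\eps .
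$$
After decreasing $\eps_0$, the density is bounded below by a positive constant, and (ii) follows.

Finally, the compactness argument above gives the convergence of $(u_\eps,\theta_\eps,\pi_\eps,P_\eps)$ along subsequences. Since $\norm{\ro_\eps-P_\eps/\theta_\eps}_{1,q}\le C\eps^2$, the densities converge in $W^{1,q}$. This is (iii), and the proofs of Theorems \ref{T2} and \ref{T3} are complete. \qed

\end{document}
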